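\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\tb}{\widetilde{b}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Thom-Sebastiani for composite functions]{Thom-Sebastiani for composite functions and the strong monodromy conjecture}
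\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_r$ be arbitrary functions in disjoint sets of variables and let $g$ be a polynomial. We show that roots of the Bernstein-Sato polynomials of the $f_i$ produce roots, with multiplicities, of that of $g(f_1,\dots,f_r)$, by a rule read off from a log canonical model. It follows that the strong monodromy conjecture, in its reduced form and over any $p$-adic field, is preserved by every polynomial operation in two arguments and by every product of linear forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a nonconstant regular function on a smooth complex variety $X$, vanishing at a point $x$. Its Bernstein-Sato polynomial $b_{f,x}(s)$ is the monic generator of the ideal of those $b(s)$ for which
$$
b(s) f^s\in \cD_{X,x}[s]\cdot f^{s+1}.
$$
The roots are negative rational numbers \cite{Kas76}, and $-1$ is one of them. We write $\tb_{f,x}=b_{f,x}/(s+1)$.

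For functions in disjoint variables, two operations are understood. Lee \cite{Lee24} and Shi and Zuo \cite{SZ24} proved that $b_{f_1f_2}=b_{f_1}b_{f_2}$, and Xu and Zuo \cite{XZ26} extended this to ideals. Saito \cite{Sai94} computed $\tb_{f_1+f_2}$ when one summand has an Euler vector field. A main use of such formulas is Igusa's strong monodromy conjecture, which predicts that the poles of the $p$-adic zeta functions of $f$ give roots of $b_f$. The product formula shows that the conjecture passes from $f_1$ and $f_2$ to $f_1f_2$.

In this paper we consider an arbitrary operation. Let $f_i$ be a nonconstant regular function on a smooth variety $X_i$, vanishing at $x_i$, for $1\le i\le r$. Let $g\in\C[t_1,\dots,t_r]$ be nonzero with $g(0)=0$, and put
$$
h=g(f_1,\dots,f_r),\qquad x=(x_1,\dots,x_r)\in X_1\times\dots\times X_r .
$$
Fix a subset $S\subset\{1,\dots,r\}$. For $i\in S$, choose a root $-\alpha_i$ of $\tb_{f_i,x_i}$, and let $m_i$ be its multiplicity. For $i\notin S$, put $\alpha_i=1$, and let $m_i$ be the multiplicity of $-1$ in $b_{f_i,x_i}$.

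Let $B_S$ be the reduced divisor of $g\prod_{i\in S}t_i$ on $Y=\A^r$, and let $\pi\colon Y_S\to Y$ be the log canonical model of $(Y,B_S)$, which exists and is unique by \cite{OX12}. Thus $\pi$ is projective and birational, and if $D_S$ is the sum of the strict transform of $B_S$ and the exceptional prime divisors, then $(Y_S,D_S)$ is log canonical and $K_{Y_S}+D_S$ is $\pi$-ample. For $\gamma\in\Q$ and a prime divisor $E$ over $Y$, with valuation $v_E$ and log discrepancy $\nu_E$, set
$$
a(E)=\nu_E+\sum_i(\alpha_i-1)v_E(t_i)-\gamma\, v_E(g).
$$
A closed subvariety $Z\subset Y_S$ of codimension $k\ge1$ is a \emph{toroidal stratum} if, \'etale locally at a general point of $Z$, the triple $(Y_S,D_S,Z)$ is a toric variety, its toric boundary, and an orbit. A component of $D_S$ is \emph{simple} if it is the strict transform of a factor of $g$ of multiplicity one, other than the $t_i$ with $i\in S$.

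\begin{theorem}\label{main thm}
Let $Z$ be a toroidal stratum of codimension $k$ with $0\in\pi(Z)$. Suppose that $a(E)=0$ for every component $E$ of $D_S$ containing $Z$. Then $(s+\gamma)^m$ divides $b_{h,x}(s)$, where
$$
m=k+\sum_{i\,:\,t_i|_Z=0}(m_i-1).
$$
If none of these components is simple, then $(s+\gamma)^m$ divides $\tb_{h,x}(s)$.
\end{theorem}

There is no hypothesis on the singularities of the $f_i$ or of $g$. Every component $E$ of $D_S$ is a toroidal stratum. So if $0\in\pi(E)$ and $v_E(g)>0$, then $b_{h,x}$ has the root
$$
-\frac{\nu_E+\sum_i(\alpha_i-1)v_E(t_i)}{v_E(g)}.
$$
For $g=t_1t_2$ the theorem gives the difficult half of the product formula. For $g=t_1+t_2$ it gives one half of Saito's formula with no Euler vector field.

We now turn to zeta functions. Let $K$ be a finite extension of $\Q_p$ with residue field of order $q$ and uniformizer $\varpi$, and suppose that $X,f,x$ are defined over $K$. For a locally constant compactly supported function $\Phi$ on $X(K)$ and a character $\chi$ of $K^\times$ with $\chi(\varpi)=1$, Igusa's zeta function
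$$
Z_\Phi(s,\chi)=\int \Phi\,\chi(f)\,|f|^s\,|dx|
$$
is rational in $q^{-s}$ \cite{Igu00}. Put $\widetilde Z_\Phi=(1-q^{-1-s})Z_\Phi$ if $\chi=1$, and $\widetilde Z_\Phi=Z_\Phi$ otherwise. Consider the following assertions, for all $\chi$ and all $\Phi$ supported close enough to $x$.
\begin{enumerate}
\item[(M)] The real part of every pole of $\widetilde Z_\Phi(s,\chi)$ is a root of $\tb_{f,x}$.
\item[(M$^+$)] Moreover, the order of the pole is at most the multiplicity of the root.
\end{enumerate}
These are the reduced forms of the strong monodromy conjecture, without and with multiplicities. They imply the usual statements for $Z_\Phi$ and $b_{f,x}$.

We call $g\in K[t_1,\dots,t_r]$ \emph{toroidal} if for every $S$, over a neighborhood of $0$, there is a reduced divisor $D'\supset D_S$ defined over $K$ such that $(Y_S,D')$ is toroidal over $\overline K$.

\begin{theorem}\label{zeta thm}
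Suppose that all data are defined over $K$ and that $g$ is toroidal. This holds for every $g$ if $r=2$, and for every product of linear forms.
\begin{enumerate}[(1)]
\item If each $f_i$ satisfies {\rm (M)} at $x_i$, then $h$ satisfies {\rm (M)} at $x$.
\item Suppose that each $f_i$ satisfies {\rm (M$^+$)} at $x_i$, and that for each $i$ either $t_i$ divides $g$ or $-1$ is a simple root of $b_{f_i,x_i}$. Then $h$ satisfies {\rm (M$^+$)} at $x$.
\end{enumerate}
\end{theorem}

No prime is excluded. Smooth functions satisfy (M$^+$), so the theorem has unconditional consequences. By (1), the strong monodromy conjecture holds at the origin for every polynomial built from distinct variables by nesting any number of operations of the two kinds above. By (2), it holds with multiplicities for every toroidal polynomial. This contains the theorems of Loeser for plane curves \cite{Loe88} and of Davis and Yang for hyperplane arrangements \cite{DY26}. We do not prove the conjecture in general; see \S\ref{limits}.

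The proof of Theorem \ref{main thm} first replaces each $f_i$ by a formal asymptotic expansion in one variable, in the spirit of Malgrange \cite{Mal75} and Barlet \cite{Bar08}. A functional equation for $h$ then becomes a relation satisfied by a multivalued volume form on $Y$. We rule this relation out by taking a residue along $Z$. The use of residues for this purpose is due to Loeser \cite{Loe88}, and the nonvanishing of their cohomology classes goes back to Deligne and Mostow and to Esnault and Viehweg \cite{EV87}. Those arguments need nonresonance conditions, which we cannot impose because the $\alpha_i$ are arbitrary. We use instead the ampleness of $K_{Y_S}+D_S$ to construct a left exact functor, which detects the residue in relative cohomology.

Among other related work, the monodromy and motivic Milnor fibers of composite functions were studied by N\'emethi \cite{Nem91} and by Guibert, Loeser and Merle \cite{GLM09}. Veys \cite{Vey97} connected poles with log canonical models for curves. For a single function, Budur, Shi and Zuo \cite{BSZ26} obtain roots from residues of archimedean zeta integrals along certain divisors, and Esterov \cite{Est26} proves the conjecture for poles of order at least $\dim X-1$.

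\subsection{Outline of the paper}
In \S\ref{setup} we reduce Theorem \ref{main thm} to a statement about $g$ alone, which is proved in \S\ref{main lemma sec}. In \S\ref{zeta sec} we deduce parts (1) and (2) of Theorem \ref{zeta thm}. In \S\ref{remarks} we check that plane curves and arrangements are toroidal, and give examples.

\section{The setup and proof of Theorem \ref{main thm}}\label{setup}

Let $T$ be the set of $i$ such that $t_i$ vanishes on $Z$. We first dispose of the other indices. Choose $y\in\pi(Z)$ close to $0$ with $y_i\ne0$ for all $i\notin T$. Nonconstant holomorphic functions are open, so there is a point $x'$ close to $x$ with $x'_i=x_i$ for $i\in T$, and with $f_i(x_i')=y_i$ and $f_i$ smooth at $x'_i$ for $i\notin T$. Now $b_{h,x'}$ divides $b_{h,x}$, and smooth pullback preserves Bernstein-Sato polynomials. Replacing $S$ by $S\cap T$ does not change the log canonical model near $y$. After translating $y$ to the origin, we may therefore assume
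$$
S\subset T,\qquad X_i=\A^1 \text{ and } f_i=t_i\text{ for } i\notin T.
$$
We also take $X_i$ affine, and so small that the global Bernstein-Sato polynomial of $f_i$ equals $b_{f_i,x_i}$. We write $D_{X_i}$ for its ring of differential operators.

Fix $N\ge\max_i\deg b_{f_i}$. For $i\in T$, put $R_i=\C[\ep_i]/(\ep_i^N)$ and $c_i=\ep_i^{N-m_i}$. Define a module over $R_i\langle t,\partial_t\rangle$ by
$$
\cN_i=\begin{cases} R_i\langle t,\partial_t\rangle/R_i\langle t,\partial_t\rangle(\partial_tt-\alpha_i-\ep_i) & \text{if } i\in S,\\ R_i[t,t^{-1}]\,t^{\ep_i} & \text{if } i\notin S,\end{cases}
$$
and let $e_i$ be the class of $1$, respectively $t^{\ep_i}$. In the first case $\partial_t$ is bijective, because $\alpha_i>0$, and we set $\tau=\partial_t^{-1}$. In the second case we set $\tau=t$. In both cases
$$
\partial_tt\, e_i=(\alpha_i+\ep_i)e_i,\qquad (\partial_tt)\tau=\tau(\partial_tt+1),
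$$
$$
\cN_i=\bigoplus_{l\in\Z}R_i\tau^le_i,\qquad R_i[t]e_i=\bigoplus_{l\ge0}R_i\tau^le_i .
$$
Let $B_i=\cO(X_i)[\partial_t]\delta_i$ be the direct image of $\cO_{X_i}$ under the graph embedding of $f_i$. Thus $t\delta_i=f_i\delta_i$, and $\eta\delta_i=-\eta(f_i)\partial_t\delta_i$ for a vector field $\eta$ on $X_i$.

\begin{lemma}\label{expansion}
For $i\in T$ there is a $\C\langle t,\partial_t\rangle$-linear map $\lambda_i\colon B_i\to\C[[t]]\otimes_{\C[t]}\cN_i$ with the following properties.
\begin{enumerate}[(i)]
\item $\lambda_i(D_{X_i}\delta_i)\subset R_i[[t]]e_i$.
\item If $i\in S$, then $\lambda_i(D_{X_i}\,\eta(f_i)\delta_i)\subset tR_i[[t]]e_i$ for all vector fields $\eta$.
\item For $u\in\cO(X_i)$, we have $\lambda_i(u\delta_i)\in \big(u(x_i)c_i+\ep_ic_iR_i+tR_i[[t]]\big)e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. Let $B'$ be $B[\partial_t^{-1}]$ if $i\in S$ and $B[t^{-1}]$ otherwise. Put $s=-\partial_tt$ and $G=D_X[s,\tau]\delta\subset B'$. The minimal polynomial of $s$ on $G/\tau G$ is $\tb_f$ in the first case, by \cite[Proposition 0.3]{Sai94}, and $b_f$ in the second.

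Since $B'=\bigcup_l\tau^{-l}G$, the module $B'/\tau G$ is $\C[s]$-torsion. Put $\theta=\partial_tt-\alpha$. The generalized kernel of $\theta$ in $B'/\tau G$ is killed by $\theta^N$. Write $\overline w$ for the component of $w\in B'$ in it. Then $\theta^m\overline\delta=0$. Every function that kills $\theta^{m-1}\overline\delta$ vanishes at $x$, because $m$ is the multiplicity of the root at $x$. Hence there is a linear form $\varphi$ on the generalized kernel with $\varphi(u\theta^{m-1}\overline\delta)=u(x)$ for all $u\in\cO(X)$. Set
$$
\Lambda(w)=\sum_{j=0}^{N-1}\varphi(\theta^j\overline w)\,\ep^{N-1-j},\qquad \lambda(w)=\sum_{l\in\Z}\Lambda(\tau^{-l}w)\,\tau^le .
$$
The terms with $l\ll0$ vanish. We have $\Lambda(\theta w)=\ep\Lambda(w)$, so $\lambda$ commutes with $\partial_tt$ as well as with $\tau^{\pm1}$. It therefore commutes with $t$ and $\partial_t$. As $\Lambda$ kills $\tau G$, we get $\lambda(G)\subset R[[t]]e$ and $\lambda(\tau G)\subset tR[[t]]e$. This gives (i), and also (ii) because $\eta(f)\delta=-\partial_t^{-1}\eta\delta$. Part (iii) follows from the choice of $\varphi$.
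\end{proof}

Put $\ep=s+\gamma$ and $R=\C[\ep]_{(\ep)}\otimes\bigotimes_{i\in T}R_i$. This is a local ring; let $\mathfrak m$ be its maximal ideal. On $Y$ consider the module
$$
\cN=\Big(\bigotimes_{i\in T}\cN_i\otimes\C[t_i: i\notin T]\Big)[g^{-1}]\otimes\C[\ep]_{(\ep)}\,g^s
$$
over $\cD_Y\otimes R$, and its section $\xi=\big(\bigotimes_{i\in T} e_i\big)g^s$. For $J\subset T$ write $t_J=\prod_{i\in J}t_i$ and $c_J=\prod_{i\in J}c_i$.

\begin{proof}[Proof of Theorem \ref{main thm}]
For the first assertion take $b=b_{h,x}$ and $\fa=(g)$. For the second take $b=\tb_{h,x}$ and
$$
\fa=(g)+(t_i\partial_{t_i}g: i\in S)+(\partial_{t_i}g: i\notin S).
$$
In either case $\fa$ vanishes on every component $E\supset Z$ of $D_S$. Indeed, $\nu_E\ge\sum_iv_E(t_i)$ and $\alpha_i>0$, so $a(E)=0$ forces $v_E(g)>0$. In the second case $B_S$ has normal crossings outside the zero set of $\fa$, so $\fa$ vanishes on all exceptional divisors. It also vanishes on the multiple factors of $g$ and on the factors $t_i$ with $i\in S$.

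There is a function $u$ with $u(x)=1$ such that $ub\,h^s\in D[s]h^{s+1}$ in the first case, and $ub\,h^s\in D[s](h,\operatorname{Jac}h)h^s$ in the second. Here $D$ is the ring of differential operators on $\prod X_i$. For the second case, write the operator of the functional equation as $(s+1)Q+\sum_jQ_j\eta_j$ with vector fields $\eta_j$, and divide by $s+1$.

Send $\phi h^s$ to $\phi\,(\bigotimes_{i\in T}\delta_i)\,g^s$. Under this map a vector field $\eta$ on $X_i$, $i\in T$, acts as $\eta+\eta(f_i)\partial_{t_i}$, and $\eta(h)$ acts as $\eta(f_i)\,\partial_{t_i}g$. The rings $D_{X_i}$ commute with $\cD_Y$. Now apply $\bigotimes_i\lambda_i$. With $\widehat\cO$ the completed local ring of $Y$ at $0$, Lemma \ref{expansion} gives
$$
b\sum_{J\subset T}u_J\,t_J\,c_{T\setminus J}\,\xi\ \in\ \widehat\cO\otimes_{\cO_Y}\cD_YR\,\fa\,\xi ,
$$
where $u_J\in\widehat\cO\otimes\bigotimes_iR_i$ and $u_\emptyset$ is a unit. Divide by $u_\emptyset$. By faithful flatness, in the stalk of $\cN$ at $0$ we get
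$$
b\,c_T\,\xi\ \in\ \cD_YR\,\fa\,\xi+\sum_{J\ne\emptyset}\cD_YR\,b\,t_J\,c_{T\setminus J}\,\xi .
$$
If $\ep^m$ did not divide $b$, then $b$ would divide $\ep^{m-1}$ in $R$. This contradicts Lemma \ref{main lemma} below.
\end{proof}

\section{Main lemma}\label{main lemma sec}

We keep the notation of \S\ref{setup}, so that $m=k+\sum_{i\in T}(m_i-1)$.

\begin{lemma}\label{main lemma}
Let $\fa\subset\cO_Y$ be an ideal that vanishes on every component of $D_S$ containing $Z$. Then, in the stalk of $\cN$ at $0$,
\begin{equation}\label{rel}
\ep^{m-1}c_T\,\xi\ \notin\ \cD_YR\,\fa\,\xi+\sum_{\emptyset\ne J\subset T}\cD_YR\,\ep^{m-1}t_J\,c_{T\setminus J}\,\xi .
\end{equation}
\end{lemma}

We use the following two vanishing theorems. Holonomic modules on a singular quasi-projective variety are defined through an embedding in a smooth one, and all direct images are derived.
\begin{enumerate}
\item[(A)] On holonomic complexes, $\zeta_*$ is left t-exact if $\zeta$ is quasi-finite, and $p_!$ is left t-exact if $p$ is affine \cite[4.1, 4.2.4]{BBD82}.
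\item[(B)] Let $F$ be smooth and projective, let $D$ be a simple normal crossing divisor, and let $A$ be an ample $\Q$-divisor whose fractional part is supported on $D$. Then $H^j(F,\Omega^i_F(\log D)(-\lceil A\rceil))=0$ for $i+j<\dim F$ \cite{AMPW23}; see also \cite[\S6]{EV92}.
\end{enumerate}

\begin{proof}
Suppose that the membership denied in (\ref{rel}) holds. It then holds on a Zariski neighborhood of $0$, hence at the general point of $\pi(Z)$. We pass to right modules, replacing $\xi$ by the multivalued form
$$
\omega=g^{-\gamma+\ep}\prod_{i\in T}t_i^{\alpha_i-1+\ep_i}\;dt_1\wedge\dots\wedge dt_r
$$
on $U=\{g\,t_T\ne0\}$. Let $\omega_0$ be its reduction modulo $\mathfrak m$. The logarithmic order of $\omega_0$ along a prime divisor $E$ over $Y$ is $a(E)$.

\smallskip
\noindent{\it Step 1: a resolution.} Let $V\subset Y_S$ be obtained by removing the components of $D_S$ that do not contain $Z$, together with a closed subset of $\{g=0\}$ not containing $Z$. We may assume that $(V,D_S\cap V)$ is toroidal, and that $Z\cap V$ is smooth and is its only stratum of codimension at least $k$. For a divisor $E$ with center in $V$, the number $a(E)$ is the log discrepancy of this pair, so it is nonnegative.

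Take a projective toroidal resolution of $V$. Then make the complement of $U$ a simple normal crossing divisor, by blowing up smooth centers over $\{g=0\}$ that have normal crossings with the preimage of $D_S$. Call the result $\mu\colon W_0\to V$. Such a blow-up creates a divisor with $a=0$ only if its center is a component of an intersection of divisors with $a=0$. Hence at most $k$ of these divisors pass through any point. Let $Z_1,Z_2,\dots$ be the components of their $k$-fold intersections. Each $Z_l$ is generically finite over $Z$. The iterated residue $\omega_l$ of $\omega_0$ along $Z_l$ is a nonzero constant multiple of the pullback of $\omega_Z$, the multivalued form on $Z\cap V$ obtained as the residue of $\omega_0$ in a toric chart. Removing a proper closed subset of $Z$ from $V$, we may assume that each $Z_l$ is finite \'etale over $Z\cap V$ and meets no further component of $W_0\setminus U$.

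The $\Q$-divisor $A=\sum_Ea(E)E$, summed over the components of $D_S$, is $\Q$-linearly equivalent to $K_{Y_S}+D_S$. So it is $\pi$-ample, and its support misses $V$. Choose sections $z_1,\dots,z_n$ of a multiple of $A$ that embed $Y_S$ in $Y\times\mathbb P^{n-1}$. Viewed as rational functions they are regular on $V$, and
$$
\zeta=(\pi,z_1,\dots,z_n)\colon V\to Y\times\A^n
$$
is quasi-finite.

Extend $W_0$ to a projective resolution $\mu\colon W\to Y_S$ such that $W\setminus U$ is a simple normal crossing divisor $\sum E_j$, the set $W\setminus W_0$ is a divisor, and $(1:z_1:\dots:z_n)$ is a morphism on $W$. These conditions already hold over $\{g\neq0\}$, so we may take $\rho=\pi\mu$ to be an isomorphism there. Write $v_j=v_{E_j}$, $a_j=a(E_j)$ and $\mu^*A=\sum a'_jE_j$. Since $(Y_S,D_S)$ is log canonical,
\begin{equation}\label{lc}
a_j\ge a_j'\quad\text{for all } j.
\end{equation}
Put
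$$
\sP=\{j: a'_j>0\},\qquad \sC=\{j: E_j\cap W_0\ne\emptyset,\ v_j(g)>0\}.
$$
These sets are disjoint. Let $W_1=W\setminus\bigcup_{j\in\sP}E_j$. This is the locus where the $z_i$ are regular, so $\zeta$ extends to a proper map $W_1\to Y\times\A^n$.

Let $p\colon Y\times\A^n\to Y$ be the projection, and put $\Theta=p_!\,\zeta_*$. By (A), this functor is left t-exact. For a holonomic complex $\mathcal G$ on $W_0$, let $\overline{\mathcal G}$ be its $*$-extension to $W_1$ followed by the $!$-extension to $W$. The functor $\mathcal G\mapsto\overline{\mathcal G}$ is fully faithful, and properness gives
\begin{equation}\label{theta}
\rho_*\overline{\mathcal G}=\Theta(\mu_*\mathcal G).
\end{equation}

\smallskip
\noindent{\it Step 2: lattices.} For a set $I$ of indices $j$, let $\Omega_I$ be the sheaf on $W$ of forms $\phi\,\omega$, where $\phi$ is a function with values in $R$ that is regular on $U$ and satisfies $v_j(\phi)+a_j>0$ for $j\in I$. It is a right module over the ring $\cD_I$ of differential operators logarithmic along $\sum_{j\in I}E_j$. Put
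$$
\cM_I=\Omega_I\otimes_{\cD_I}\cD_W,\qquad \ell_j=v_j(g)\,\ep+\sum_{i\in T}v_j(t_i)\,\ep_i\in\mathfrak m .
$$
In local coordinates $y_j$ adapted to the boundary, $\cM_I$ is a rank one connection tensored with an external product over $R$ of modules in one variable. Along $E_j$ the factor is
$$
M^*=R[y_j^{\pm1}]\,y_j^{a_j+\ell_j}\,dy_j/y_j
$$
if $j\notin I$. If $j\in I$, it is the module $M^!$ induced from the forms of positive order. Both are direct sums of weight spaces for $y_j\partial_{y_j}$, which are free of rank one over $R$ and are indexed by $a_j+\Z$. The map $M^!\to M^*$ is bijective if $a_j\notin\Z$. If $a_j\in\Z$, it is bijective in positive weights, and is a unit times $\ell_j$ in the other weights. This description gives the following.
\begin{enumerate}[(a)]
\item $\cM_I$ is flat over $R$. Modulo any power of $\ep$, it is the $!$-extension along the $E_j$ with $j\in I$ and the $*$-extension along the others.
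\item Suppose that $I\subset I'$ and $v_j(g)>0$ for $j\in I'\setminus I$. Then $\cM_{I'}\subset\cM_I$. Near a point $w$ the quotient is killed by the product of the $\ell_j$ with $j\in I'\setminus I$ and $w\in E_j$. In particular it is killed by a power of $\ep$.
\end{enumerate}

By (\ref{lc}), $\omega$ is a global section of $\Omega_\sP$. It therefore defines a section $[\omega]$ of $\cH^0\rho_*\cM_\sP$. By (a) and (\ref{theta}), the complex $\rho_*(\cM_\sP/\ep)$ is $\Theta$ applied to the $*$-extension to $V$ of a connection on $U$. So it has no cohomology in degree $-1$, and $\cH^0\rho_*\cM_\sP$ has no $\ep$-torsion.

Let $\sP'$ be the set of $j\in\sP$ with $v_j(g)=0$. It indexes the divisors $\{t_i=0\}$ with $i\in S$ and $t_i\nmid g$. Then $\rho_*\cM_{\sP'}$ is the right module associated with $\cN$, because $g$ is invertible on both and they agree on $\{g\ne0\}$. By (b), the kernel of $\cH^0\rho_*\cM_\sP\to\cH^0\rho_*\cM_{\sP'}$ is killed by a power of $\ep$, hence is zero. Thus our assumed relation holds in $\cH^0\rho_*\cM_\sP$.

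\smallskip
\noindent{\it Step 3: nearby cycles.} Put $\cQ=\cM_\sP/\cM_{\sP\cup\sC}$ and $\cQ_0=\cQ|_{W_0}$. The local product description shows that $\cQ=\overline{\cQ_0}$. The module $\cQ_0$ is Beilinson's construction \cite{Bei87} of the unipotent nearby cycles of $\cM_\emptyset/\ep$ along $g$. Nearby cycles are t-exact and commute with proper direct image, so $\Psi=\mu_*\cQ_0$ is concentrated in degree $0$.

We compute the images in $\cQ$ of the terms of the relation. For $j\in\sC$ we have $a_j\ge0$ and $v_j(\fa)>0$. Hence $\fa\,\omega$ maps to zero.

For the other terms we use an observation about $R$. Let $J\subset T$, and let $\ell$ be a product of $n'$ forms $\ell_j$ with $v_j(g)>0$ and $v_j(t_J)=0$. Expanding $1/\ell$ in the nilpotent variables gives
\begin{equation}\label{div}
\ell\ \text{ divides }\ \ep^{n}c_{T\setminus J}\quad\text{if }\ n\ge n'+\sum_{i\in T\setminus J}(m_i-1).
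\end{equation}
By (b), near a point $w$ the image of $t_J\,\omega$ in $\cQ$ is killed by the product of the $\ell_j$ such that $j\in\sC$, $a_j=0$, $v_j(t_J)=0$ and $w\in E_j$. Every component of an intersection of divisors indexed by $\sC$ meets $W_0$, by transversality. So there are at most $k$ such $j$, and there are exactly $k$ only if $w$ lies on the closure $\overline Z_l$ of some $Z_l$. If $J\ne\emptyset$, then there are at most $k-1$, since $t_J$ vanishes on $Z_l$. By (\ref{div}), the terms $\ep^{m-1}t_Jc_{T\setminus J}\,\omega$ with $J\ne\emptyset$ map to zero. Writing $\beta=\ep^{m-1}c_T$, we conclude that
\begin{equation}\label{zero}
\beta[\omega]=0\quad\text{in }\cH^0\rho_*\cQ=\cH^0\Theta(\Psi),\text{ at the general point of }\pi(Z).
\end{equation}

The same count shows that the section $\beta\omega$ of $\cQ$ is supported on the disjoint union of the $\overline Z_l$. Let $I$ index the $k$ divisors containing $\overline Z_l$. Near $\overline Z_l$, the weight spaces of $\cQ$ in the variables $y_j$, $j\in I$, are flat over $R/\prod_{j\in I'}\ell_j$, where $I'\subset I$ is the set of variables of nonpositive weight. By (\ref{div}), $\beta$ kills those with $I'\ne I$. The same expansion shows that $\mathfrak m\beta$ kills all of them. So near $\overline Z_l$, multiplication by $\beta$ factors through the residue map $\cQ\to\overline{\cL_l}$. Here $\cL_l$ is the rank one connection on $Z_l$ generated by $\omega_l$, regarded as a module on $W_0$. We obtain morphisms $\iota_l\colon\overline{\cL_l}\to\cQ$ such that
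\begin{equation}\label{sum}
\beta\omega=\sum_l\iota_l(\omega_l).
\end{equation}
Let $\cL$ be the rank one connection on $Z\cap V$ generated by $\omega_Z$. There is a morphism $\cL\to\bigoplus_l\mu_*\cL_l$ that sends $\omega_Z$ to $(\omega_l)_l$. Composing it with the $\iota_l$ gives
$$
\iota\colon\cL\to\Psi,\qquad\iota(\omega_Z)=\beta[\omega].
$$

\smallskip
\noindent{\it Step 4: $\iota$ is injective.} As $\cL$ is simple, it suffices to show that $\beta[\omega]\neq0$ in $\Psi$. On $W_0$, send $\phi\,\omega$ to the current
$$
\phi\,|g|^{2\ep}\prod_{i\in T}|t_i|^{2\ep_i}\,|\omega_0|^2,
$$
defined by meromorphic continuation in $\ep$ and the $\ep_i$. This map is $\cD$-linear. Near the origin of the parameters, its only poles are along $\ell_j=0$ for $j\in\sC$ with $a_j=0$, and it has no poles on $\cM_\sC$. Expand in the $\ep_i$ modulo $\ep_i^N$, and take the polar part in $\ep$. This gives a morphism from $\cQ_0$ to currents of top degree. Integration along the proper map $\mu$ induces such a morphism on $\Psi$.

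Let $\varphi\ge0$ be a test function that is positive at a point of $Z\cap V$ and is supported where $|t_i|<1$ for all $i\in T$. Suppose that $\beta[\omega]=0$. Taking the coefficient of $\prod_i\ep_i^{N-1}$, we find that
$$
\ep^{m-1}\int\varphi\,|g|^{2\ep}\prod_{i\in T}\big(-\log|t_i|^2\big)^{m_i-1}\,|\omega_0|^2
$$
stays bounded as $\ep\to0^+$. But the integrand is nonnegative. Near a point of $Z_l$, the form $\omega_0$ has logarithmic poles along $k$ coordinate hyperplanes $y_j=0$, and each $t_i$ with $i\in T$ is divisible by one of these $y_j$. In polar coordinates, the integral is therefore at least a positive constant times $\ep^{-k-\sum(m_i-1)}=\ep^{-m}$. This is a contradiction.

\smallskip
\noindent{\it Step 5: the residue is not exact.} By Step 4 and left exactness, the map $\cH^0\Theta(\cL)\to\cH^0\Theta(\Psi)$ is injective. In view of (\ref{zero}) and (\ref{sum}), it remains to show that $([\omega_l])_l$ is the image of a nonzero section of $\cH^0\Theta(\cL)$, near the general point of $\pi(Z)$.

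Near that point, $\cH^0\Theta(\cL)$ and $\cH^0\Theta(\mu_*\cL_l)$ are Gauss-Manin connections on $\pi(Z)$, so we may work on a general fiber. Let $d$ be its dimension. Let $F$ be a smooth projective compactification of the fiber of $Z\cap V$, or of $Z_l$, with simple normal crossing boundary $D$, to which the maps to $Y_S$ and $\mathbb P^n$ extend. We still write $A$ for the pullback of $A$ to $F$. Let $\mathcal K_A^\bullet$ be the complex of logarithmic forms that have the monodromy of $\omega_Z$ and whose order along each component of $D$ is at least its coefficient in $A$.

A graded piece of the logarithmic de Rham complex for the order along a component is acyclic unless that order is $0$. Hence $\mathcal K_A^\bullet$ represents the $!$-extension along the positive components of $A$ and the $*$-extension along the others. So $\mathbb H^d(F,\mathcal K_A^\bullet)$ is the fiber of the Gauss-Manin connection. These identifications commute with pullback along generically finite maps between such compactifications. By (\ref{lc}), the form $\omega_l$ gives a section of $\mathcal K^d_A$. Logarithmic orders are multiplied by the ramification index in a finite cover, so the same holds for $\omega_Z$. Its class maps to $([\omega_l])_l$.

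It remains to see that this class is nonzero. This is clear if $d=0$. Otherwise $A$ is big on each component of $F$, because $F\to Y_S$ is generically finite onto its image, which lies in a fiber of $\pi$. By Kodaira's lemma, after blowing up $F$ and enlarging $D$, there is an ample $\Q$-divisor $A'\le A$ supported on $D$. The original complex maps to $\mathcal K^\bullet_{A'}$, so it suffices to treat the latter. Its terms are $\Omega_F^i(\log D)\otimes L$, where $L$ is a line bundle with a logarithmic connection. The residue along each component $D_j$ lies in $[A'_j,A'_j+1)$, with $A'_j$ the coefficient of $D_j$ in $A'$. Thus $L^{-1}$ is numerically equivalent to $A'+\Delta$, where $\Delta$ is supported on $D$ and has coefficients in $[0,1)$. Apply (B) to the ample divisor $L^{-1}-\Delta$. It gives $H^j(F,\mathcal K^i_{A'})=0$ for $i+j<d$. Hence
$$
H^0(F,\mathcal K^d_{A'})\to\mathbb H^d(F,\mathcal K^\bullet_{A'})
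$$
is injective, and the nonzero form $\omega_Z$ has nonzero class.
\end{proof}

\section{Igusa zeta functions}\label{zeta sec}

\begin{proof}[Proof of Theorem \ref{zeta thm}, (1) and (2)]
We may assume that $\Phi$ is a product of functions $\Phi_i$ on the $X_i(K)$. Write the direct image of $\Phi_i|dx|$ under $f_i$ as $F_i(t)|dt|$. By Igusa's theorem on fiber integrals \cite[Chapter 8]{Igu00}, $F_i$ is the sum of a test function and of finitely many terms
$$
\phi(t)\,\psi(t)\,(\ord t)^j .
$$
Here $\phi$ is a test function and $\psi=\chi'^{-1}|\cdot|^{-1-s'}$, where $s'$ is a pole of order greater than $j$ of $Z_{\Phi_i}(s,\chi')$. All supports are small. So the zeta function of $h$ is a finite sum of integrals
\begin{equation}\label{int}
\int_{K^r}\phi(t)\prod_i\psi_i(t_i)(\ord t_i)^{j_i}\,\chi(g)\,|g|^s\,|dt| .
\end{equation}
Fix one of them. For (1), let $S$ be the set of $i$ with $(\psi_i,j_i)\ne(1,0)$. For (2), let $S$ be the set of $i$ with $\psi_i\neq1$. Define $\alpha_i$ by $|\psi_i|=|\cdot|^{\alpha_i-1}$. The hypotheses give three facts.
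\begin{enumerate}[(i)]
\item For $i\in S$, the number $-\alpha_i$ is a root of $\tb_{f_i,x_i}$.
\item If $(\psi_i,j_i)\ne(1,0)$, then $\{t_i=0\}\subset B_S$.
\item In case (2), $j_i\le m_i-1$ for all $i$.
\end{enumerate}
We compute (\ref{int}) on the toroidal pair $(Y_S,D')$. Since the support of $\phi$ is small, every stratum over it has a closure whose image contains $0$.

Let $w\in Y_S(K)$ lie over the support of $\phi$. The group $\Gamma=\operatorname{Gal}(\overline K/K)$ acts on the cone $\sigma$ of the toroidal structure at $w$ and on its character lattice $M$. This defines a $K$-torus $\bT$ and a toric variety $U_\sigma$. There is a chart over $K$, for the following reason. On the strict henselization at $w$, the functions invertible outside $D'$ form an extension of $M$ by $\overline K^\times\times(1+\mathfrak m_w)$. The second factor is uniquely divisible, so it splits off $\Gamma$-equivariantly. This gives a smooth map from an \'etale neighborhood of $w$ to the embedding of a $\bT$-torsor defined by $\sigma$. If the torsor is nontrivial, there are no $K$-points outside $D'$ near $w$. Otherwise a neighborhood of $w$ is $K$-analytically isomorphic to a neighborhood of the origin in $U_\sigma(K)\times K^{r-\dim\sigma}$.

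In this chart $g$, the $t_i$ in (ii), and the Jacobian of $dt$ against an invariant form are characters of $\bT$ times units. On a small neighborhood the units do not affect the integrand, apart from a constant factor and constant shifts of the $\ord t_i$. The valuation map $\trop$ on $\bT(K)$ has compact kernel, and its image $\Lambda$ is a lattice in the span of the invariant cone $\sigma^\Gamma$. By induction on the strata, every test function is a linear combination of characteristic functions of small boxes
$$
\{\trop\in n_0+\sigma^\Gamma\}\times(\text{a compact open set}),\qquad n_0\in\Lambda,
$$
in such charts. Let $\vartheta_s$ be the character of $\bT(K)$ given by the integrand without the factors $\ord t_i$. If $\vartheta_s$ is nontrivial on the kernel of $\trop$, the integral over the box vanishes. Otherwise it is an entire function times
\begin{equation}\label{cone}
\sum_{n\in\Lambda\cap\sigma^\Gamma}\vartheta_s(n)\prod_i\big(\langle t_i,n\rangle+\text{const}\big)^{j_i}.
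\end{equation}

Let $s_0$ be a pole, and put $\gamma=-\operatorname{Re}s_0$. Call a ray of $\sigma^\Gamma$ \emph{resonant} if $\vartheta_{s_0}$ equals $1$ on its primitive vector. Triangulate $\sigma^\Gamma$ by pulling at its rays, taking the nonresonant rays first. Then the resonant rays of each simplicial cone lie in a face of $\sigma^\Gamma$ all of whose rays are resonant. Write this face as $\tau^\Gamma$, with $\tau$ a $\Gamma$-stable face of $\sigma$, and let $Z$ be the corresponding closed stratum. Summing geometric series, we see that this simplicial cone contributes to (\ref{cone}) no pole if $\tau=0$, and otherwise a pole of order at most
\begin{equation}\label{order}
\dim\tau^\Gamma+\sum_{i\,:\,t_i|_Z=0}j_i .
\end{equation}

We have $|\vartheta_{s_0}(n)|=q^{-a(n)}$, where $a$ is the linear function whose value on the ray of a component $E$ of $D'$ is $a(E)$. It is $\Gamma$-invariant and vanishes on $\tau^\Gamma$, so it vanishes on $\tau$. Components of $D'$ outside $D_S$ have $a=1$, so they give no rays of $\tau$. Therefore $\gamma\in\Q$, and Theorem \ref{main thm} applies to $Z$ with $k=\dim\tau$. There are three cases.

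If no ray of $\tau$ is simple, then $(s+\gamma)^m$ divides $\tb_{h,x}$. This proves (1), and by (iii) and (\ref{order}) it proves (2).

Suppose that $\tau$ has a simple ray and that $\Gamma$ moves some ray of $\tau$. Then $\gamma=1$ and $(s+1)^{m-1}$ divides $\tb_{h,x}$. Since $1\le\dim\tau^\Gamma\le k-1$, both assertions follow again.

Suppose finally that $\tau$ has a simple ray and that $\Gamma$ fixes all its rays. The simple ray is then a cocharacter defined over $K$, along which $\vartheta_{s_0}$ pulls back to $\chi|\cdot|^{1+s_0}$. As the ray is resonant, $\chi=1$ and $q^{-1-s_0}=1$. So passing to $\widetilde Z_\Phi$ lowers the bound (\ref{order}) by one, which proves (2). It also proves (1): if $k\ge2$, then $-1$ is a root of $\tb_{h,x}$, and if $k=1$, then (\ref{order}) equals $1$, because no $t_i$ with $i\in S$ vanishes on a simple component.
\end{proof}

\section{Additional remarks}\label{remarks}

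The first two subsections complete the proof of Theorem \ref{zeta thm}.

\subsection{Plane curves}
Let $r=2$. If $B_S$ has normal crossings at $0$, then $Y_S=Y$ near $0$ and we take $D'=D_S$. Otherwise $Y_S$ is obtained from the minimal log resolution by contracting the exceptional curves that meet the rest of the total transform in at most two points \cite{Vey97}. These curves form chains. A chain attached to the rest at both ends contracts to a toroidal point. For each chain with a free end, add a smooth curve transverse to its last member. That member is a projective line over its field of definition, so the added curves can be chosen in a Galois-stable way. Every chain now has a boundary branch at both ends, and the resulting pair $(Y_S,D')$ is toroidal.

\subsection{Hyperplane arrangements}\label{arr}
Let $g$ be a product of linear forms, so that each $B_S$ is an arrangement. We recall the argument of \cite{HKT06,Tev07}, adapted to the affine setting, which shows that $(Y_S,D_S)$ is toroidal. We work over $\overline K$. After splitting off an affine space, the $n$ distinct forms embed $Y$ in $\A^n$. Let $\bT\subset\A^n$ be the torus. Let $\mathfrak b$ be the ideal generated by the monomials $\prod_{j\notin J}z_j$, where $J$ runs over the sets of forms that are bases of $Y^*$, and let $P$ be its normalized blow-up.

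For $z\in\bT$, these monomials are, up to constants, the nonzero Pl\"ucker coordinates of $z^{-1}Y$. So the spaces $z^{-1}Y$ extend to a subbundle $\mathcal E\subset\A^n\times P$. Put $Y'=\{z\in P: (1,\dots,1)\in\mathcal E_z\}$. The map $(u,z)\mapsto(u,uz)$ identifies $\mathcal E\cap(\bT\times P)$ with $\bT\times Y'$. Hence $Y'$ is irreducible, the multiplication map $\bT\times Y'\to P$ is smooth, and $Y'$ is toroidal with the boundary $D'$ induced from $P$. The sheaf $\cO(K_{Y'}+D')$ is generated by the forms $\bigwedge_{j\in J}dz_j/z_j$. It is thus isomorphic to $\mathfrak b\cdot\cO_{Y'}$, which is ample over $Y$. Therefore $(Y',D')=(Y_S,D_S)$.

\subsection{Examples}
In the following, $f_1,\dots,f_r$ are arbitrary.

\begin{example}
Let $g=t_1t_2$, so that $Y_S=Y$. A root of only one of the $b_{f_i}$ comes from a coordinate axis. For a common root, take $Z$ to be the origin, with $S=\emptyset$ if the root is $-1$ and $S=\{1,2\}$ otherwise. Then $m=m_1+m_2$. We recover the divisibility $b_{f_1}b_{f_2}\mid b_{f_1f_2}$ of \cite{Lee24,SZ24}.
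\end{example}

\begin{example}
Take $S=\{1,2\}$. The reduced Bernstein-Sato polynomials of
$$
f_1^{\,d_1}+f_2^{\,d_2}\qquad\text{and}\qquad(f_2^2-f_1^3)^2-f_1^5f_2
$$
vanish to order at least $m_1+m_2-1$ at
$$
-\frac{\alpha_1}{d_1}-\frac{\alpha_2}{d_2}\qquad\text{and}\qquad-\frac{4\alpha_1+6\alpha_2+1}{26},
$$
respectively. The second root comes from the divisor with $v(t_1)=4$, $v(t_2)=6$, $v(g)=26$ and $\nu=11$, which is not a monomial valuation.
\end{example}

\begin{example}
Let $g$ be a product of $d$ linear forms, with repetitions allowed, and suppose that $B_S$ is essential and indecomposable. The exponents of the generators of $\mathfrak b$ in \S\ref{arr} then span an affine hyperplane, so the exceptional divisor of the blow-up of $0$ appears on $Y_S$. Hence $b_{h,x}$ vanishes at
$$
-(\alpha_1+\dots+\alpha_r)/d
$$
to order at least $1+\sum_i(m_i-1)$. When the $f_i$ are coordinates and $S=\emptyset$, this is the $n/d$ conjecture of Budur, Musta\c{t}\u{a} and Teitler; see \cite{DY26}.
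\end{example}

\subsection{What remains open}\label{limits}
Theorem \ref{main thm} gives a divisor of $b_{h,x}$, and there are usually further roots. The extra condition in Theorem \ref{zeta thm} (2) is used only for the terms of (\ref{int}) with $\psi_i=1$ and $j_i>0$. Without it, one puts these $i$ in $S$, and the same proof bounds the order of a pole by the multiplicity of the root plus the number of indices for which the condition fails.

The toroidal hypothesis is a more serious restriction. Outside the toroidal locus, poles can come from divisors on which the log canonical class is not big. Step 5 of the proof of Lemma \ref{main lemma} does not apply to such divisors, and they are the obstacle to proving the conjecture for all polynomials by this method.

\end{document}
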